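\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\At}{\operatorname{At}}
\newcommand{\tO}{\widetilde O}
\newcommand{\bc}{\mathbf c}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ct}[1]{\langle #1\rangle}

\title{Faithful Representations of Krammer Type\\
for the Complex Braid Groups $B(e,e,3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

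\noindent\textbf{Abstract:} We prove that the complex braid group $B(e,e,3)$ is
linear for every $e\geq 4$. We construct an explicit representation of dimension
$6e-9$ over a field of rational functions in three variables. It resembles Krammer's
representation, with one parameter replaced by a matrix. We show that it detects the
power of the Garside element in the normal form of the dual braid monoid. The proof is
a positivity argument over a non-archimedean ordered field.

\medskip
\noindent\textbf{Keywords:} Complex Braid Groups, Linearity, Krammer's
Representations, Garside Structures.

\section{Introduction}

In this section, we recall the linearity problem for complex braid groups and state
our results.

\subsection{Complex braid groups}

Let $W$ be a finite complex reflection group and let $X$ be the complement of its
reflecting hyperplanes. Brou\'e, Malle, and Rouquier \cite{BMR} call $\pi_1(X/W)$ the
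braid group of $W$, and $\pi_1(X)$ its pure braid group. The braid group of the
monomial group $G(de,e,n)$ is denoted by $B(de,e,n)$. The only result from the
literature needed for our main theorem is the following presentation, due to Corran
and Picantin \cite{CP}.

\begin{proposition}\label{CP}
The group $B(e,e,3)$ has generators $\tilde s$ and $\tilde t_i$ $(i\in\Z/e\Z)$, and
defining relations
\begin{enumerate}
\item $\tilde t_i\tilde t_{i-1}=\tilde t_j\tilde t_{j-1}$ for all $i,j$,
\item $\tilde s\tilde t_i\tilde s=\tilde t_i\tilde s\tilde t_i$ for all $i$.
\end{enumerate}
\end{proposition}

\subsection{Motivations and main results}

The classical braid groups are linear by the work of Bigelow \cite{Big} and Krammer
\cite{K1,K2}. So are the Artin--Tits groups of spherical type, by Cohen--Wales
\cite{CW} and Digne \cite{Dig}. For $d>1$, the group $B(de,e,n)$ embeds in an
Artin--Tits group of type $B$ \cite{BMR}. In the infinite series, this leaves the
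groups $B(e,e,n)$ with $e\geq3$ and $n\geq 3$.

Marin \cite{Mar} conjectured that these groups are linear. He defined a generalized
Krammer representation as the monodromy of a flat connection, and he proved its
faithfulness in the simply laced and odd dihedral types. The linearity of $B(e,e,n)$
is a guiding question of Neaime's thesis \cite{Nea}, where explicit representations of
$B(3,3,3)$ and $B(4,4,3)$ are computed from a BMW algebra and conjectured to be
faithful. The related Brauer--Chen algebras are studied in \cite{Chen,Mar2,And}. We
know of no published proof of linearity for any $B(e,e,n)$ with $e,n\geq3$. We prove
the following.

\begin{theorem}\label{Main}
Let $e\geq4$ and let $C,\kappa,q$ be indeterminates. There is an injective
homomorphism
\[B(e,e,3)\longrightarrow GL_{6e-9}\bigl(\Q(C,\kappa,q)\bigr).\]
\end{theorem}

Choosing algebraically independent real values for $C,\kappa,q$ gives the next
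statement.

\begin{cor}
For $e\geq4$, the group $B(e,e,3)$ embeds in $GL_{6e-9}(\mathbb R)$. So does its
subgroup, the fundamental group of the complement in $\mathbb C^3$ of the arrangement
$(x^e-y^e)(y^e-z^e)(z^e-x^e)=0$.
\end{cor}

This answers the question in rank $3$ for all $e\geq 4$. We do not treat $e=3$ or
$n\geq4$. Our representation differs from those of \cite{Mar} and \cite{Nea}, and we
make no claim about their faithfulness.

The strategy comes from Krammer's paper on $B_4$ \cite{K1}: one sets $q=0$ and shows
that the product along a dual normal form does not vanish. Ito and Wiest \cite{IW}
proved the corresponding statement for all classical braid groups. We use the dual
monoid of Bessis and Corran \cite{BC}. The shape of our representation is modelled on
the BMW description of Krammer's representation \cite{Zin} and on cyclotomic BMW
algebras \cite{HO}.

The new difficulty is that the matrices involve $e$-th roots of unity, so that their
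products contain terms of arbitrary sign. We use all the nontrivial $e$-th roots of
unity at once. This gives enough free parameters to make those terms negligible
compared with positive ones.

Section 2 gives the normal forms, and Section 3 defines the representation. Section 4
computes its reduction modulo $q$. Section 5 contains the positivity argument, and
Section 6 concludes. Throughout, $e\geq4$.

\section{Normal forms for $B(e,e,3)$}

The content of this section belongs to the Garside structure of \cite{BC}. We only
need the existence of normal forms, and we prove it in order to fix the conventions.

Set $t_{2i}=\tilde t_i$, $r_0=\tilde s$, $t_{2i+1}=r_0^{-1}t_{2i}r_0$, and
$\delta_j=t_{j+2}t_j$. The element $\delta_j$ depends only on the parity of $j$. Set
$r_1=\delta_0r_0\delta_0^{-1}$ and $\Delta=\delta_0r_0$. The indices of $t$ are read
modulo $2e$, and those of $r$ and $\delta$ modulo $2$.

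\begin{lemma}\label{rels}
For all $j$, we have
\[t_{j+1}t_j=t_jr_j=r_jt_{j+1},\qquad
\Delta=t_{j+2}t_{j+1}t_j=\delta_jr_j=r_{j+1}\delta_j .\]
Hence $\Delta t_j\Delta^{-1}=t_{j+3}$ and $\Delta r_j\Delta^{-1}=r_{j+1}$.
\end{lemma}

\begin{proof}
For $j$ even, the first relations follow from the braid relation. Since
$\Delta=\delta_0r_0=r_0\delta_1$, they give $\Delta=t_{j+2}t_{j+1}t_j$ for all $j$.
Thus $\Delta t_j=t_{j+3}\Delta$. We also have $\Delta r_0=r_1\Delta$. Conjugation by
$\Delta$ gives the first relations for $j$ odd, and the rest follows.
\end{proof}

We call the $t_j$ and $r_j$ \emph{atoms}. We set
\begin{align*}
\bar t_j&=t_{j+2}t_{j+1},& t_j^+&=t_{j+3},&
\At(\bar t_j)&=\{t_{j+1},t_{j+2},r_{j+1}\},\\
\bar r_j&=\delta_j,& r_j^+&=r_{j+1},&
\At(\bar r_j)&=\{t_i\mid i\equiv j \bmod 2\}.
\end{align*}
Then $\Delta=\bar aa=a^+\bar a$ for every atom $a$. The elements $a$ and $\bar a$ are
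called \emph{proper simples}. We also set $\At(a)=\{a\}$, $S(a)=\At(\bar a)$, and
$S(\bar a)=\{a^+\}$.

\begin{definition}
A pair $(x',x)$ of proper simples is \emph{normal} if $\At(x')\cap S(x)=\emptyset$.
\end{definition}

\begin{proposition}\label{NF}
Every $g\in B(e,e,3)$ can be written $g=\Delta^kx_m\cdots x_1$ with $k\in\Z$ and
$m\geq0$, where the $x_i$ are proper simples and all pairs $(x_{i+1},x_i)$ are normal.
\end{proposition}

\begin{proof}
We have $a^{-1}=\Delta^{-1}\bar a$, and conjugation by $\Delta$ permutes the atoms.
So $g$ has an expression of this form, possibly not normal. Let $\ell$ be the
homomorphism to $\Z$ that sends every atom to $1$. Then $3k\leq\ell(g)$. Choose $k$
maximal, and then $(\ell(x_1),\ell(x_2),\dots)$ lexicographically maximal.

Suppose $c\in\At(x_{i+1})\cap S(x_i)$. By Lemma \ref{rels}, $x_{i+1}c^{-1}$ is trivial
or an atom, and $cx_i$ is $\Delta$ or a proper simple of length $2$. This contradicts
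our choice.
\end{proof}

\section{The representation}

We first define a module for the generators $\tilde t_i$. The representation of
$B(e,e,3)$ is built from three copies of it.

\subsection{The dihedral module}

Let $K=\Q(C,\kappa)$ and $u=\kappa^{-1}$. Let $L=K[U]/(1+U+\dots+U^{e-1})$. The element
$[k]=1+U+\dots+U^{k-1}$ of $L$ depends only on $k$ modulo $e$. We have $[0]=0$ and
$[-1]=-U^{-1}$. For $z\in L$, let $\ct z$ be the coefficient of $1$ in the basis
$1,U,\dots,U^{e-2}$, and let $z^\perp=z-\ct z$.

\begin{definition}
Let $\nu:L\to K$ be the linear form such that $\nu([k])=\nu_k$, where
\[\nu_0=\nu_1=0,\qquad \nu_2=1,\qquad \nu_k=kC\quad(3\leq k\leq e-1).\]
The index of $\nu_k$ is read modulo $e$. Set
\[\Psi(z)=\kappa\nu(z)-\ct z,\qquad L_0=\ker\Psi,\qquad
\pi(z)=z+\Psi(z)=z^\perp+\kappa\nu(z).\]
\end{definition}

We have $\Psi(1)=-1$ and $\Psi(U)=\kappa$. So $\pi$ is the projection onto $L_0$ with
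kernel $K\cdot 1$. Put $p=\pi(U)=U+\kappa$. Define $s:L_0\to L_0$ by
$sx=\pi([-1]x)$. This map is invertible, because $U\notin L_0$.

Let $D=L_0\oplus L$, which has dimension $2e-3$. On $D\otimes K(q)$, define
$I(x,y)=(x,0)$, $J(x,y)=(0,y)$, and
\begin{align*}
\tau(x,y)&=(x,\ x+Uy),\\
\sigma(x,y)&=\bigl(\pi y-u^2q\,\Psi(Uy)\,p+u^2q^2s^{-1}(x+\pi(Uy)),\ \
\pi y-uq\,\Psi(Uy)\bigr).
\end{align*}
Set $\omega=\tau^{-1}\sigma$, $d_k(x)=\tau^k(x,0)=(x,[k]x)$, and $h=(up,-u)$. Then
$\tau h=(up,1)$.

\begin{lemma}\label{dih}
We have $D=d_0(L_0)\oplus d_{-1}(L_0)\oplus Kh$, and
\[\sigma d_0(x)=u^2q^2d_0(s^{-1}x),\qquad \sigma d_{-1}(x)=d_1(sx),\qquad
\sigma h=uq\,\tau h.\]
Moreover, $\omega^2=u^2q^2$, $I\omega=I\sigma$, $J\sigma I=0$, and
$J\sigma^2=(1-q)J\sigma+qJ$.
\end{lemma}

\begin{proof}
The decomposition holds because $L=U^{-1}L_0\oplus K$. The three formulas follow by
substitution, and they give $\omega^2=u^2q^2$. The map $\tau$ does not change the first
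coordinate. The second coordinate of $\sigma(x,y)$ is $y+\Psi(y-uqUy)$. As a function
of $y$, it is the identity modulo $K\cdot1$ and it sends $1$ to $-q$. This gives the
last two identities.
\end{proof}

\subsection{The representation of $B(e,e,3)$}

\begin{definition}
Let $V$ be the direct sum of three copies of $D\otimes K(q)$. The three copies of a
vector $d$ are written $d$, $d'$, $d''$. Define operators on $V$ by
\[
\begin{array}{lll}
\sigma_1d=\sigma d,&
\sigma_1d'=(1-q)d'+d''-\kappa q^{-1}(1-q)I\sigma d,&
\sigma_1d''=qd',\\[3pt]
\sigma_2d'=\kappa d,&
\sigma_2d=(1-q)d+uq\,d'-u(1-q)(Id)'',&
\sigma_2d''=(\sigma d)'',\\[3pt]
\Gamma d=uq\,d'',&
\Gamma d'=\kappa\,\omega d,&
\Gamma d''=q(\omega d)'.
\end{array}
\]
\end{definition}

The dimension of $V$ is $6e-9$. By Lemma \ref{dih}, we have $\Gamma^3=u^2q^4$ and
$\Gamma\sigma_1=\sigma_2\Gamma$. All three operators are invertible, and
\begin{equation}\label{s1s2}
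\begin{gathered}
\sigma_1\sigma_2d=(1-q)J\sigma d+uq(1-q)(Jd)'+uq\,d'',\\
\sigma_1\sigma_2d'=\kappa\,\sigma d,\qquad \sigma_1\sigma_2d''=q(\sigma d)'.
\end{gathered}
\end{equation}
So $\sigma_1\sigma_2\Gamma^{-1}$ extends $\tau$ from the first copy to $V$. We denote
this extension by $\tau$ too. It satisfies
\begin{equation}\label{tau}
\tau d'=(\tau d)',\qquad
\tau d''=d''+(1-q)(Jd)'+\kappa q^{-1}(1-q)J\sigma d.
\end{equation}

\begin{proposition}\label{rep}
The assignment $\tilde t_i\mapsto\tau^i\sigma_1\tau^{-i}$, $\tilde s\mapsto\sigma_2$
defines a representation of $B(e,e,3)$ on $V$. In this representation, the operator
$\rho=\kappa q^{-2}\Delta\tau^{-1}$ satisfies
\[\rho^2=\tau,\quad \Delta=uq^2\rho^3,\quad \rho t_j\rho^{-1}=t_{j+1},\quad
\rho r_j\rho^{-1}=r_{j+1},\quad \rho d=d'.\]
\end{proposition}

\begin{proof}
By \eqref{s1s2} and Lemma \ref{dih}, both $\sigma_1\sigma_2\sigma_1$ and
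$\sigma_2\sigma_1\sigma_2$ are given by
\begin{align*}
d&\longmapsto(1-q)J\sigma^2d+uq(1-q)(J\sigma d)'+uq(\sigma d)'',\\
d'&\longmapsto\kappa(1-q)\sigma d+q(\sigma d)'-(1-q)(I\sigma d)'',\\
d''&\longmapsto\kappa q\,\sigma d.
\end{align*}
This is the braid relation. Hence $\sigma_1\sigma_2$ and $\Gamma$ both conjugate
$\sigma_1$ to $\sigma_2$, so $\tau$ commutes with $\sigma_2$. The image of $\tau-1$ is
contained in the span of the vectors $(0,y)$ and $(0,y)'$, where $\tau$ acts as $U$.
Since $1+U+\dots+U^{e-1}=0$, we get $\tau^e=1$.

Write $T_i=\tau^i\sigma_1\tau^{-i}$. Each $T_i$ satisfies the braid relation with
$\sigma_2$. From $\Gamma=\tau^{-1}T_0\sigma_2$, we get
\[\Gamma^2=\tau^{-2}T_1T_0\sigma_2T_0,\qquad
\Gamma^3=\tau^{-3}T_2T_1\sigma_2T_1T_0\sigma_2.\]
As $\Gamma^3$ is scalar, we have $\Gamma^2\sigma_2=T_0\Gamma^2$. This simplifies to
$T_1T_0=T_2T_1$. So the relations of Proposition \ref{CP} hold, and $\tau$ commutes with
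$\Delta$.

The formula for $\Gamma^3$ now reads $\Delta^2=u^2q^4\tau^3$, which gives
$\rho^2=\tau$. The conjugation formulas follow from Lemma \ref{rels}. On the first
copy, $T_1T_0=\tau^2\omega^2$. Therefore $\Delta d'=uq^2\tau^2d$, that is,
$\rho d'=\tau d$. Hence $\rho d=d'$.
\end{proof}

\section{Reduction modulo $q$}

In this section, we show that the atoms preserve a lattice. We then describe the
product of consecutive atoms at $q=0$.

\subsection{An invariant lattice}

Put $d^*=\sigma_1d'$. For $x\in L_0$, put $\bv(x)=\kappa q^{-1}d_0(x)''$ and
$\bc(x)=d_{-1}(x)^*$. Let $\Lambda$ be the $K[q]$-submodule of $V$ generated by
\begin{equation}\label{basis}
D\oplus D'\oplus\bv(L_0)\oplus\bc(L_0)\oplus Kh''.
\end{equation}
By Lemma \ref{dih}, a $K$-basis of \eqref{basis} is a $K(q)$-basis of $V$. So
$\overline\Lambda=\Lambda/q\Lambda$ is identified with \eqref{basis}.

\begin{lemma}\label{lattice}
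The atoms and $\rho^{\pm1}$ preserve $\Lambda$. In $\overline\Lambda$, we have
$d_0(x)^*=d_0(x)'$ and $h^*=h''+h'-ud_0(p)$. The actions on $\overline\Lambda$ satisfy
\[
\begin{array}{ll}
\sigma_1:& (x,y)\mapsto d_1(\pi y),\quad d'\mapsto d^*\mapsto d^*,\quad
\bv(x)\mapsto\kappa d_0(x)',\quad h''\mapsto0;\\[2pt]
\sigma_2:& d\mapsto d,\quad d'\mapsto\kappa d,\quad \bv(x)\mapsto0,\quad
h''\mapsto0;\\[2pt]
\rho:& d\mapsto d'\mapsto\tau d,\quad \bc(x)\mapsto\bv(sx)\mapsto\bc(x),\quad
h^*\mapsto\tau h'';\\[2pt]
\tau^k:& h''\mapsto h''+(0,[k])-u(0,[k])'.
\end{array}
\]
Finally, for $d=(x,y)$ and $z=\pi y$,
\begin{equation}\label{s2star}
\sigma_2d^*=\kappa d+d_1(z)^*-d_1(z)'-d_0(z)'+u\bv(z)+d_0(\kappa z-\Psi(y)p).
\end{equation}
\end{lemma}

\begin{proof}
In $V$, Lemma \ref{dih} gives
\begin{align*}
d_0(x)^*&=(1-q)d_0(x)'+uq\,\bv(x)-uq(1-q)d_0(s^{-1}x),\\
h^*&=h''+(1-q)h'-u(1-q)d_0(p).
\end{align*}
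So $d^*\in\Lambda$ for all $d\in D$. It follows that $(x,y)''\in\Lambda$ whenever
$\pi y=0$. In particular, $\sigma_2h''=uq(\tau h)''\in q\Lambda$. Next, we have
\begin{align*}
\sigma_1d^*&=(1-q)d^*+qd'-\kappa q^{-1}(1-q)\,\sigma I\sigma d,\\
\sigma_2d^*&=\kappa(1-q)d+(\sigma d)^*-(1-q)(\sigma d+I\sigma d)'
+q^{-1}(1-q)^2(I\sigma d)''\\
&\qquad+\kappa q^{-1}(1-q)\,I\bigl(\sigma^2-(1-q)\sigma\bigr)d.
\end{align*}
Here $\sigma I$ is divisible by $q^2$. Moreover,
$I(\sigma^2-(1-q)\sigma)d\equiv q\,d_0(\pi y-u\Psi(y)p)$ modulo $q^2$. This gives the
claims on $\sigma_1d^*$ and $\sigma_2d^*$.

Since $t_1=\sigma_1\sigma_2\sigma_1^{-1}=\tau\Gamma\sigma_1^{-1}$, we have
$\rho d^*=t_1\tau d=\kappa q^{-1}\tau\bigl((\omega d)''\bigr)$. So $\rho\bc(x)=\bv(sx)$
and $\rho h^*=\tau h''$. By \eqref{tau}, $\tau$ fixes $\bv(x)$, and
$\tau h''=h''+(1-q)\bigl((0,1)-u(0,1)'\bigr)$. The other formulas are immediate.

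Thus $\sigma_1$, $\sigma_2$, and $\rho$ preserve $\Lambda$. As $\rho$ has finite order,
so do $\rho^{-1}$ and all the atoms.
\end{proof}

\subsection{Transitions}

From now on, we compute in $\overline\Lambda$. The image $E$ of $\sigma_1$ consists of
the vectors $\xi=(x,y)^*+d_1(\beta)$ with $x,\beta\in L_0$ and $y\in L$. This
expression is unique. Put
\[\eta=x+Uy,\qquad\theta=\beta+u\Psi(\eta).\]
Then $x=\eta-Uy$ and $\beta=\pi\theta$, so we can write $\xi=(y,\eta,\theta)$. For
example,
\begin{equation}\label{four}
d_0(x)'=(0,x,0),\quad d_1(x)=(0,0,x),\quad \bc(x)=([-1]x,0,0),\quad h^*=(-u,1,-u).
\end{equation}
These vectors span $E$. We attach to $\xi$ the following elements of $L_0$, where
$l\in\Z/e\Z$:
\[
P=\eta+\kappa\theta,\qquad
F(l)=\pi\bigl(\kappa y+\kappa[l-1]\eta+[l]\theta\bigr),\qquad
A=F(0)=\kappa\,sx,\qquad b=F(1).
\]
A prime on one of the symbols $\xi,x,y,\eta,\theta,P,F,A,b$ will refer to the image of
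$\xi$ under the map being discussed.

\begin{lemma}\label{EO}
\begin{enumerate}
\item The map $\mathsf E_m=\sigma_1\tau^{m-1}:E\to E$ is given by
\[y'=y+[m-1]\eta,\qquad\eta'=[m]\eta,\qquad P'=\pi([m]P).\]
Moreover, $A'=A$ and $b'=F(m)$.
\item The map $\mathsf O_k=\sigma_1\rho\tau^{k-1}:E\to E$ is given by
\[y'=[k]\theta,\qquad\eta'=b+U[k]\theta,\qquad
\theta'=\pi([k]\eta)+u\Psi(U[k]\theta).\]
Moreover, $A'=\kappa\,sb$, $b'=\pi([k]P)$, and $P'=F(k+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lattice}, the images of the four vectors \eqref{four} are as follows.
\[
\begin{array}{c|cccc}
 & d_0(x)' & d_1(x) & \bc(x) & h^*\\ \hline
\mathsf E_m & d_{m-1}(x)^* & d_1(\pi([m]x)) & \bc(x) &
 (up,[m-1]-u)^*-u\,d_1(\pi[m])\\
\mathsf O_k & d_1(\pi([k]x)) & d_k(x)^* & \kappa d_0(sx)' &
 -u(0,[k])^*+d_1(\pi[k])
\end{array}
\]
They agree with the displayed formulas. The values of $A'$, $b'$, $P'$ follow.
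\end{proof}

It remains to describe the atoms $r_j$. For $z\in L_0$, put $\varphi=\Psi(Uz)$ and
\[\bw(z)=d_1(z)^*-d_1(z)'-d_0(z)'+u\bv(z)-\frac{\varphi}{1+\kappa}\,\tau h,\qquad
\mu(z)=\kappa z-\frac{\varphi}{1+\kappa}.\]
For $\xi\in E$, put
\[\lambda=\frac{\Psi(\kappa y+\theta)}{1+\kappa},\qquad
y_l=\kappa y+\kappa[l-1]\eta+[l]\theta+\lambda,\qquad
\hat x=b+\kappa x-\lambda p\in L_0.\]
Then $\pi y_l=F(l)$. Since $\hat x=\kappa x+\kappa y+\theta+(1-U)\lambda$, we have
$y_{l+1}=\hat x+Uy_l$. Thus $\hat\xi=(\hat x,y_1)\in D$ satisfies
$\tau^{l-1}\hat\xi=(\hat x,y_l)$.

\begin{lemma}\label{w}
For $\xi\in E$, we have $\sigma_2\xi=\hat\xi+\bw(\pi y)$. For $\bw=\bw(z)$ and
$\mu=\mu(z)$, we have
\[\tau\bw=\sigma_2\bw=\bw,\qquad\sigma_1\bw=0,\qquad\sigma_2\rho\bw=u\bw,\qquad
\sigma_1\rho\bw=(u^2\mu,\mu,-u\mu).\]
\end{lemma}

\begin{proof}
The first formula is \eqref{s2star}, since $\Psi(U\pi y)=\Psi(\eta)+\kappa\Psi(y)$ and
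$\Psi(\theta)=-u\Psi(\eta)$. The values of $\sigma_1\bw$ and $\sigma_2\bw$ are read from
Lemma \ref{lattice}.

We have $s^{-1}z=-U(z-u\varphi)$ and
$d_1(z)=d_0(\pi([2]z))+d_{-1}(s^{-1}z)-\varphi h$. It follows that
$(\tau-1)d_1(z)^*=(0,[2]z)'+u\varphi(0,U)$. Also $(\tau-1)\tau h=(1+u)(0,U)$. So
$\tau\bw=\bw$. The same decomposition gives
\[\rho\bw=d_1(\pi([2]z))+\bv(z)-\varphi\,\tau h''-d_2(z)-d_1(z)+u\,\bc(s^{-1}z)
-\frac{\varphi}{1+\kappa}(\tau h)'.\]
Applying $\sigma_1$, we get
\[\kappa d_0(z)^*+u\varphi(0,1)^*-d_1(z)+u\,\bc(s^{-1}z)
-\frac{\varphi}{1+\kappa}(\tau h)^*=(u^2\mu,\mu,-u\mu).\]
Applying $\sigma_2$ instead, we find that $\sigma_2\rho\bw-u\bw$ lies in $D$. Its
second coordinate is $(1-u)\varphi+(u-\kappa)\varphi/(1+\kappa)=0$. It is fixed by
$\tau$, so it is zero.
\end{proof}

\begin{definition}
For $m\in\Z/e\Z$ and $\varepsilon\in\{1,u^2,u^4,\dots\}$, define
$\mathsf N_{m,\varepsilon}:E\to E$ by
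\[\mathsf N_{m,\varepsilon}\,\xi=\sigma_1\rho\tau^{m-1}
\bigl(\hat\xi+\varepsilon\bw(\pi y)\bigr).\]
\end{definition}

By Lemma \ref{w}, with $\mu=\mu(\pi y)$, this map is given by
\begin{equation}\label{N}
\begin{gathered}
y'=y_m+\varepsilon u^2\mu,\qquad \eta'=y_{m+1}+\varepsilon\mu,\qquad
\theta'=u\Psi(Uy_m)-\varepsilon u\mu,\\
b'=\kappa F(m),\qquad P'=F(m+1).
\end{gathered}
\end{equation}

\section{Admissible vectors}

Our goal is to find a set of nonzero vectors of $E$ that is stable under $\mathsf E_m$
$(m\neq0)$, $\mathsf O_k$ $(k\neq0)$, and all $\mathsf N_{m,\varepsilon}$. This is done
in Propositions \ref{PE}, \ref{PO}, and \ref{PN}.

\subsection{Definitions}

\begin{convention}
We order $K$ so that $C$ exceeds every rational number and $\kappa$ exceeds every
element of $\Q(C)$. Let $t\geq0$. We write $O(t)$ (resp.\ $o(t)$) for an element of
absolute value at most $ct$ for some (resp.\ every) rational $c>0$. We write $\tO(t)$
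for $O(C^Nt)$ with $N$ some integer. For elements of $L$, these bounds apply to all
coordinates in the basis $1,U,\dots,U^{e-2}$.

For $t,t'\geq0$, we write $t\lesssim t'$ if $t=O(t')$, and $t\asymp t'$ if also
$t'=O(t)$. We abbreviate $t\pm o(t)$ to $(1\pm o)t$.
\end{convention}

Note that $1=o(C)$ and $\tO(u)=o(1)$. No uniformity of the implied constants is needed.

\begin{definition}
An element $z\in L_0$ is \emph{good} if $\ct z\geq0$ and $z^\perp=O(u\ct z)$. In scalar
estimates, a good element $z$ stands for $\ct z$.
\end{definition}

Recall that $\ct{\pi z}=\kappa\nu(z)$ and $(\pi z)^\perp=z^\perp$. Put $\gamma_1=1$ and
$\gamma_k=\kappa\nu_k$ for $2\leq k\leq e-1$. If $z$ is good and $1\leq k\leq e-1$, then
$\pi([k]z)$ is good, and
\begin{equation}\label{gain}
\ct{\pi([k]z)}=(1+O(uC))\,\gamma_k\ct z.
\end{equation}
Put $\nu_{j,k}=\nu([j][k])=\sum_{i=0}^{k-1}(\nu_{j+i}-\nu_i)$. The sequence
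$\nu_0,\dots,\nu_{e-1}$ is nondecreasing, and its steps from $\nu_2$ onwards are at
least $C$. Since $e\geq4$, we get
\begin{equation}\label{window}
\nu_{j,k}\geq0\ \text{ for all } j,k,\qquad
\nu_{j,k}\asymp C\ \text{ for }2\leq j,k\leq e-1.
\end{equation}
We also have $\nu_{1,k}=\nu_k$, $\nu_{2,k}=\nu_k+\nu_{k+1}$, and
$\nu_{3,k}=\nu_k+\nu_{k+1}+\nu_{k+2}-1$.

The elements $\tO(1)$ form a valuation ring of $K$, with uniformizer $u$ and ordered
residue field $\Q(C)$. For $\xi=(y,\eta,\theta)$, put $\alpha=\ct\eta$ and
$\vartheta=\ct\theta$, so that $\ct P=\alpha+\kappa\vartheta$.

\begin{definition}
A nonzero vector $\xi\in E$ is \emph{admissible} if it satisfies (A1)--(A8).
\begin{itemize}
\item[(A1)] $P$ and all the $F(l)$ are good.
\item[(A2)] $\eta=O(P)$, $\eta^\perp=O(uP)$, and $\nu(\eta)=O(uP)$.
\item[(A3)] $\theta=O(b)$, $\theta^\perp=O(ub)$, and $y=O(ub)$.
\item[(A4)] $\eta$ and $y$ are $O(u^2A/C)$.
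\item[(A5)] $F(2)\gtrsim uA/C$, $F(3)\gtrsim A/C$, and $F(l)\gtrsim A$ for
$4\leq l\leq e-1$.
\item[(A6)] $\max(b,\nu_lP)\leq(1+o)F(l)$ for $2\leq l\leq e-1$, and
$b+\kappa\alpha\leq(1+o)F(2)$.
\item[(A7)] $b\leq(1+o)A+o(CP)$, and $-o(uP+u^2b)\leq\vartheta\leq(1+o)b+o(u^2A)$.
\end{itemize}
These conditions imply $A+P>0$. Let $M$ be the least power of $\kappa$ with
$A+P=\tO(M)$. The \emph{leading terms} $Y,H,\bar P,\bar F(l)$ are the residues of
$\kappa^2y/M$, $\kappa^2\eta/M$, $P/M$, $F(l)/M$. They satisfy
$\bar F(l)=\nu(Y+[l-1]H)+\nu_l\bar P$. We write $\bar A=\bar F(0)$.
\begin{itemize}
\item[(A8)] There exist $\eta_0,\eta_1,\eta_2,\iota\in\Q(C)$ with the following
properties. We have $\eta_0,\eta_2,\iota\geq0$. Either $\eta_1\geq\eta_2$, or
$\eta_2=0$ and $\eta_1=o(\bar P)$. The numbers
\[g_1=\bar F(1)-\eta_2,\qquad g_2=\bar F(2)-\eta_1-\bar P,\qquad
g_3=\bar F(3)-\eta_0\]
are nonnegative, and
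\begin{gather*}
H=\eta_0+\eta_1U+\eta_2U^2+O(g_1/C),\qquad Y=\eta_1+\iota+\eta_2U+O(g_1/C),\\
\iota\lesssim g_1,\qquad\iota\leq(1+o)g_2,\qquad g_1\leq(1+o)\min(g_2,g_3).
\end{gather*}
\end{itemize}
\end{definition}

Positive multiples of admissible vectors are admissible. By (A5) and (A6), an
admissible vector satisfies
\begin{equation}\label{nonzero}
F(l)\neq0\quad\text{for }2\leq l\leq e-1.
\end{equation}
Condition (A8) is needed only for the maps $\mathsf N_{m,\varepsilon}$.

\begin{example}\label{start}
If $x\neq0$ is good, then $d_0(x)'$ and $d_1(x)$ are admissible. If $sx\neq0$ is good
and $x=O(u\ct{sx}/C)$, then $\bc(x)$ is admissible. Indeed, in these three cases
$(P,F(l))$ is equal to
\[(x,\ \kappa\pi([l-1]x)),\qquad(\kappa x,\ \pi([l]x)),\qquad(0,\ \kappa\,sx),\]
and we apply \eqref{gain}. In (A8), take $\eta_0=H$ in the first case, and let all
other parameters be zero.
\end{example}

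\begin{lemma}
If $P$ is good and \textup{(A2)} holds, then $\theta=O(uP)$, $\theta^\perp=O(u^2P)$,
and
\begin{align}
\ct{F(l)}&=\ct b+\kappa^2\nu([l-1]\eta)+\nu_l\kappa\vartheta+O(uCP),\label{F1}\\
\ct{F(l)}&=\ct b+\kappa^2\nu_{l-1}\alpha+O(\kappa CP).\label{F2}
\end{align}
If $\xi$ is admissible, then moreover
\begin{gather}
y^\perp=O(u^2b),\qquad\kappa\nu(\theta)=\vartheta+O(ub),\qquad
\kappa\ct y=o(F(2)),\label{F3}\\
\eta_i,\iota=O(\bar A/C),\qquad g_1\lesssim\bar A,\qquad g_2\gtrsim C\eta_2,\qquad
g_3\gtrsim C(\eta_1+\bar P).\label{F4}
\end{gather}
\end{lemma}

\begin{proof}
The first part follows from $\theta=u(P-\eta)$ and
$F(l)=b+\pi(\kappa[l-1]\eta+U[l-1]\theta)$.

Let $\xi$ be admissible. Then $\kappa y^\perp=b^\perp-\theta^\perp=O(ub)$. As
$\eta-Uy\in L_0$, we get $\kappa\nu(\eta)=\alpha+\kappa\ct y+O(uCb)$. As $P\in L_0$, we
have $\kappa\nu(\eta)+\kappa^2\nu(\theta)=\alpha+\kappa\vartheta$. This gives the
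estimate of $\kappa\nu(\theta)$. By \eqref{F1}, we also get
\[F(2)=b+\kappa\alpha+\kappa^2\ct y+O(Cb+P).\]
Here $b$, $\kappa\alpha$, and $P$ are $O(F(2))$, so \eqref{F3} follows.

By (A4), $Y$ and $H$ are $O(\bar A/C)$, and $g_1\leq\nu(Y)\lesssim\bar A$. This bounds
$\eta_i$ and $\iota$. Finally,
\begin{equation}\label{g23}
g_2=\nu_3\eta_2+O(g_1),\qquad g_3=\nu_3(\eta_1+\bar P)+\nu_4\eta_2+O(g_1),
\end{equation}
and $g_1\lesssim g_2,g_3$.
\end{proof}

\subsection{Even transitions}

\begin{proposition}\label{PE}
If $\xi$ is admissible and $1\leq m\leq e-1$, then $\mathsf E_m\xi$ is admissible.
\end{proposition}

\begin{proof}
The map $\mathsf E_1$ is the identity, so let $m\geq2$. Then $P'$ is good,
$P'=(1+o)\kappa\nu_mP$, and $A'=A$. In particular, $\xi'\neq0$.

\emph{Conditions \textup{(A2)--(A4)} and \textup{(A7)}.} Condition (A4) is clear. We
have $\eta'=O(P)=O(uP')$. Also, $\nu(\eta')$ is $O(CP)$ for $m\geq3$ and
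$\alpha+O(uCP)$ for $m=2$. This gives (A2).

Next, $\vartheta'=(1+o)\nu_mP$, $\theta'^\perp=O(uP)$, and $\kappa y'=O(b+uA/C)$. Since
$b'=F(m)$, conditions (A5) and (A6) for $\xi$ give (A3) and the bounds on $\vartheta'$.

If $m=2$, then $b'=b+O(\kappa P)$ by \eqref{F1}. If $m\geq3$, then \eqref{F2} at $l=m$
and $l=0$ gives
\[b'=b+\frac{\nu_{m-1}}{\nu_{e-1}}(A-b)+O(\kappa CP).\]
In both cases, $b'\leq\max(A,b)+o(CP')$. So (A7) holds.

\emph{Conditions \textup{(A1), (A5), (A6)}.} Let $2\leq l\leq e-1$. By \eqref{F1} for
$\xi'$,
\[\ct{F'(l)}=G+(1+o)\nu_lP',\qquad G=F(m)+\kappa^2\nu([l-1][m]\eta).\]
Suppose $\{l,m\}=\{2,j\}$. Then \eqref{F1} and the identity $[j-1][2]=[j]+[j-1]-1$
give $G=F(j)+F(j+1)-b+O(CP)$. By (A6) and (A7),
\[G\geq(1-o)\max\bigl(F(j),F(j+1)\bigr)-O(CP).\]
Suppose $l,m\geq3$. Then \eqref{window} and \eqref{F2} at $l=0$ give
\[G=F(m)+c(A-b)+O(\kappa CP),\qquad c\asymp1.\]
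Here $\kappa CP=o(\nu_lP')$ and $A-b\geq-o(b+CP)$.

Recall also that $F(2)=b+O(P')$ when $m=2$. In all cases, we get
\[\ct{F'(l)}\geq(1-o)(b'+\nu_lP'),\qquad\ct{F'(2)}\gtrsim A/C,\qquad
\ct{F'(l)}\gtrsim A\ \ (l\geq3).\]
Since $F'(l)^\perp=O(uA/C+uP')$ and $\kappa\alpha'=O(uA/C)$, the three conditions
follow.

\emph{Condition \textup{(A8)}.} If $\bar P\neq0$, then $Y'=H'=0$ and we take all
parameters to be zero. Suppose $\bar P=0$. Then $M$ is unchanged, $\eta_1\geq\eta_2$,
$Y'=Y+[m-1]H$, and $H'=[m]H$. Choose the new parameters as follows.
\[
\begin{array}{c|c|c|c}
 & (\eta_0',\eta_1',\eta_2',\iota') & g_1' & g_2'\\ \hline
m=2 & (\eta_0,\ \eta_0+\eta_1,\ \eta_1,\ \iota) & g_2 & g_2+g_3-g_1-\eta_2\\
m=3 & (\eta_0,\ \eta_0,\ \eta_0,\ \iota) & g_3 & g_3+\bar F(4)-\bar F(1)\\
m\geq4 & (0,0,0,0) & \bar F(m) & \bar F(m)+\bar F(m+1)-\bar F(1)
\end{array}
\]
The remainders in $Y'$ and $H'$ are respectively $O(\eta_2+g_1/C)$,
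$O(\eta_1+g_1/C)$, and $O(\bar A/C)$. By \eqref{F4} and (A5), they are $O(g_1'/C)$. We
also have $\iota'\lesssim g_1'$.

We have $\bar F(1)\leq(1+o)\bar F(m+1)$ and $\bar F(1)=g_1+\eta_2\lesssim g_1'$.
Together with $\eta_2=o(g_2)$ and (A8) for $\xi$, this gives $g_1'\leq(1+o)g_2'$ in
each row. For $m=2$, it follows that $\iota\leq(1+o)g_2'$. For $m=3$, we get
$g_2'\gtrsim\bar F(4)\gtrsim\bar A\gtrsim C\iota$.

Finally, $\bar F'(3)\gtrsim\bar A\gtrsim C\eta_0'$. So
$g_3'=(1-o)\bar F'(3)\geq(1-o)g_1'$.
\end{proof}

\subsection{Odd transitions}

\begin{proposition}\label{PO}
If $\xi$ is admissible and $1\leq k\leq e-1$, then $\mathsf O_k\xi$ is admissible.
\end{proposition}

\begin{proof}
The elements $A'$, $b'$, $P'$ are good. By \eqref{gain}, (A4), and (A5),
\begin{equation}\label{O1}
A'=(1+o)\kappa^2\nu_{e-1}b,\qquad b'=(1+o)\gamma_kP,\qquad
\kappa\gamma_k\eta=O(P').
\end{equation}
If $A'=P'=0$, then $b=0$ and $\eta=0$, so $\xi=0$ by (A3). Hence $\xi'\neq0$.

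\emph{Conditions \textup{(A2)--(A4)}.} We have $y',\eta'=O(b)$, which is (A4). By (A2)
for $\xi$, we have $y'=O(uP)$, $\theta'=O(\gamma_kP)$, and
$\theta'^\perp=([k]\eta)^\perp=O(u\gamma_kP)$. This is (A3).

If $k\neq e-1$, then $P'\gtrsim b+\nu_{k+1}P$. Moreover, $\eta'^\perp=O(ub+uP)$ and
$\nu(\eta')=ub+\nu_{k+1}\vartheta+O(u^2CP)$. If $k=e-1$, then $P'=A$ and
$\eta'=b-\theta=\kappa\pi y-u\Psi(\eta)$. So $\eta'=O(A)$ and $\eta'^\perp=O(uA/C)$. In
both cases, (A2) holds.

\emph{Condition \textup{(A7)}.} We have $\kappa\vartheta'=P'-\alpha'=F(k+1)-b+O(uP)$.
The lower bound on $\vartheta'$ follows from (A6) if $k\neq e-1$. It follows from (A7)
if $k=e-1$, because then $ub'\asymp CP$.

For the upper bound, write $\vartheta'=b'-\kappa^2\nu([k]\theta)+O(uCP)$. For $k\geq2$,
we have $\kappa^2\nu([k]\theta)=\kappa^2\nu_k\vartheta+O(CP)$. For $k=1$, this term is
$\kappa\vartheta+O(b)$ by \eqref{F3}. The lower bound on $\vartheta$ then gives
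$\vartheta'\leq(1+o)b'+o(Cb)$, and $Cb\asymp u^2A'$.

Let $\vartheta^+=\max(\vartheta,0)$. By \eqref{O1},
\begin{equation}\label{O2}
b'\leq(1+o)\kappa\gamma_k\vartheta^++o(P').
\end{equation}
If $k\leq2$, the first term is $O(\kappa^2b)=o(A')$. If $k\geq3$, it is at most
$(1+o)A'+o(CA)$ by (A7) for $\xi$, and $A\lesssim P'$. So (A7) holds.

\emph{Conditions \textup{(A1), (A5), (A6)}.} Let $2\leq l\leq e-1$. We have
$F'(l)=\pi(\kappa[l-1]b+\kappa[l][k]\theta+[l]\theta')$. Put
$R=\gamma_{l-1}b+P+uP'$. Using (A2) for $\xi'$, we get
\[\ct{F'(l)}=\kappa\gamma_{l-1}b+\kappa^2\nu_{l,k}\vartheta+\nu_lP'+\tO(R),\qquad
F'(l)^\perp=O(R).\]
Let $\Sigma=\kappa\gamma_{l-1}b+\kappa^2\nu_{l,k}\vartheta^++\nu_lP'$. Since
$\kappa P=\kappa\alpha+\kappa^2\vartheta\lesssim\Sigma$, we have $R=O(u\Sigma)$. If
$\vartheta<0$, then $P\leq\alpha$, so
\begin{equation}\label{O3}
\kappa^2\vartheta=o(\kappa\alpha+b)=o(P'/\gamma_k+b),
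\end{equation}
and hence $\kappa^2\nu_{l,k}\vartheta=o(\Sigma)$. Therefore $F'(l)$ is good and
$F'(l)=(1+o)\Sigma$. This gives (A1), (A5), and the bound on $\nu_lP'$.

We now bound $b'$ by means of \eqref{O2}. If $k=1$, then $b'=o(\Sigma)$. Suppose
$k\geq2$. If $k=2$ or $l\leq3$, then $\nu_k\leq(1+o)\nu_{l,k}$. In all these cases,
$b'+\kappa b\leq(1+o)\Sigma$. As $\alpha'=b+O(uP)$, this includes the last inequality
of (A6).

Finally, let $k\geq3$ and $l\geq4$. Then $\vartheta^+\leq(1+o)b+o(u^2P')$. By
\eqref{window},
\[\nu_{l-1}+\nu_{l,k}=\nu_k+\nu_{l-1,k+1}\geq\nu_k.\]
So again $b'\leq(1+o)\Sigma$.

\emph{Condition \textup{(A8)}.} Let $M'$ be the scale attached to $\xi'$. Let $b_0$ and
$\vartheta_0$ be the residues of $\kappa^2b/M'$ and $\kappa^2\vartheta/M'$. Then
$Y'=\vartheta_0[k]$ and $H'=b_0+\vartheta_0U[k]$. By \eqref{O3}, $\vartheta_0$ is
nonnegative, unless $k=1$ and $\vartheta_0=o(\bar P')$.

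For $k\leq2$, take the parameters $(b_0,\vartheta_0,(k-1)\vartheta_0,0)$. There is no
remainder and $g_1'=0$, while $g_2',g_3'\geq0$ as in \eqref{g23}. For $k\geq3$, take
$(b_0,0,0,0)$. Then $g_1'=\nu_k\vartheta_0$, $g_2'=\nu_{2,k}\vartheta_0$, and
$g_3'=\nu_{3,k}\vartheta_0+\nu_3\bar P'$. In both cases, (A8) holds.
\end{proof}

\subsection{Transitions through $r_0$ and $r_1$}

\begin{proposition}\label{PN}
If $\xi$ is admissible, then $\xi'=\mathsf N_{m,\varepsilon}\xi$ is admissible and
$A'\neq0$.
\end{proposition}

\begin{proof}
We use \eqref{N}. The elements $b'$ and $P'$ are good.

\emph{Step 1: bounds on $y_l$ and $\mu$.} Put $W=u(A/C+P+b)$. By (A5), (A6), and
$P\lesssim\kappa b+A$, we have
\begin{equation}\label{N1}
F(l)+F(l+1)\gtrsim W,\qquad F(l)+F(l+1)+F(l+2)\gtrsim\kappa W
\end{equation}
for all $l$. Also $F(l)\gtrsim W$ for $l\neq0,1$. The equalities
\[(1+\kappa)\lambda=\ct b-\ct{\kappa y+\theta}=\kappa\Psi(y)-u\Psi(\eta)\]
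show that $\lambda=O(u\min(A,b))$. It follows that, for all $l$,
\[y_l=O(W),\qquad y_l=O(F(l)),\qquad y_l^\perp=F(l)^\perp=O(uF(l)).\]

Let $\mu_0=\kappa^2\nu(y)$. By \eqref{F3}, $\mu_0=b-\vartheta+O(ub)$. Using also (A3)
and (A4), we get
\[\mu_0=O(\min(A,b)),\qquad\mu=\mu_0+O(u\min(A,b)),\qquad\nu(\mu)=u\mu_0.\]
Note that $\min(A,b)\lesssim F(l)$ for all $l$. These bounds give (A2) and (A3) for
$\xi'$. They give even $\theta'=O(ub')$, hence the upper bound on $\vartheta'$ in (A7).

Either $\mu_0\geq b/2$ or $b\lesssim uP$. By (A7), we deduce that
\begin{equation}\label{N2}
\mu_0\geq-o(uP+u^2A)\geq-o(W).
\end{equation}
Put $W'=W+\varepsilon\max(\mu_0,0)$. The same alternative gives
$\varepsilon\mu=\varepsilon\mu_0+O(uW')$. So $y',\eta',\theta'$ are $\tO(W')$, and
$y',\eta'$ are $O(W')$.

\emph{Step 2: leading terms.} Put $(w_0,w_1,w_2)=(\eta_0,\eta_1+\bar P,\eta_2)$, and
$w_i=0$ for the other $i\in\Z/e\Z$. These numbers are nonnegative. Put
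$\iota'=\iota+g_1$. By (A8), the residue $Y_l$ of $\kappa y_l/M$ is
\begin{equation}\label{N3}
Y_l=Y+[l-1]H+[l]\bar P+\bar F(1)=\sum_iw_i[l-1+i]+\iota'+O(g_1/C).
\end{equation}
We have $\nu(Y_l)=\bar F(l)$. Since $y_{l+1}-Uy_l\in L_0$, we also have
$\nu(UY_l)=\bar F(l+1)$. By \eqref{F4} and $\bar A=\nu(Y_0)$,
\begin{equation}\label{N4}
M(w_0+w_1+w_2+\iota')\asymp\kappa W.
\end{equation}
Put $g_l=\bar F(l)-w_{3-l}$ for all $l$. This extends the notation of (A8). We claim
that
\begin{equation}\label{N5}
g_l\gtrsim\iota',\qquad g_l\gtrsim Cw_i\ \text{ if }l+i\not\equiv1,2,3,\qquad
\iota'\leq(1+o)(g_l+g_{l+1}).
\end{equation}
For $l=1,2,3$, the first two estimates follow from (A8) and \eqref{F4}. For the other
$l$, use \eqref{F4} together with $g_0=\bar A$ and $g_l\gtrsim\bar A+C\bar P$
$(4\leq l\leq e-1)$.

The last estimate follows from (A8) for $l=1,2$. For any other $l$, one of
$g_l,g_{l+1}$ is $\gtrsim\bar A\gtrsim C\iota$, and the other is at least $(1-o)g_1$.

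\emph{Step 3: the elements $F'(l)$.} We apply \eqref{F1} to $\xi'$, noting that
$P'=\tO(\kappa W)$. For $3\leq l\leq e$, we get
\[\ct{F'(l)}=b'+\kappa M\,\nu([l-1]Y_{m+1})+\kappa^2\nu_{l-1}\varepsilon\mu_0
+\tO(\kappa W').\]
Let $4\leq l\leq e$. By \eqref{window} and \eqref{N3},
\[\nu([l-1]Y_{m+1})\asymp C\Bigl(\iota'+\sum_{m+i\not\equiv0}w_i\Bigr).\]
The missing term is supplied by $b'$, since $\bar F(m)\geq g_m\gtrsim Cw_{-m}$. So
\eqref{N2} and \eqref{N4} give
\[\ct{F'(l)}\asymp\kappa^2CW',\qquad b'\leq(1+o)\ct{F'(l)}\qquad(4\leq l\leq e).\]
The case $l=e$ gives $A'\neq0$, condition (A4), and the first inequality of (A7). For
the other two values of $l$, we have
\begin{align*}
\ct{F'(3)}&=\kappa\bigl(F(m)+F(m+1)+F(m+2)\bigr)+\kappa^2\varepsilon\mu_0
+\tO(\kappa W'),\\
\ct{F'(2)}&=\kappa\bigl(F(m)+F(m+1)+\varepsilon\mu_0\bigr)+O(P').
\end{align*}
By \eqref{N1} and \eqref{N2}, these are $\gtrsim\kappa^2W'$ and $\gtrsim\kappa W'$,
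respectively. Both are at least $(1-o)(b'+\kappa P')$.

Finally, $F'(l)^\perp=O(\kappa W')$ for all $l$, and $F'(2)^\perp=O(F(m)+F(m+1))$. We
obtain (A1), (A5), and the first part of (A6).

\emph{Step 4: the bound on $\alpha'$.} The rest of (A6) and (A7) follows once we know
that $\alpha'\leq(1+o)F(m+1)+o(F(m))$. It is enough to prove that, for all $l$,
\[\ct{y_l}+\max(\mu_0,0)\leq(1+o)F(l)+o(F(l-1)).\]
Recall that $\mu_0=b-\vartheta+O(ub)$ and $\vartheta=O(uP)$.
\begin{itemize}
\item If $l=0$, then $y_0=O(uA)$. Use (A7) and $CP\lesssim F(-1)$.
\item If $l=1$, then $\ct{y_1}=\vartheta+O(uA)$. The left side is
$\max(\vartheta,b)+o(A+b)$. Use (A7).
\item If $l=2$, then $\ct{y_2}=\kappa\alpha+o(F(2))$ by \eqref{F3}. Use the last part
of (A6).
\item If $3\leq l\leq e-1$, then $W=o(F(l))$. Use the first part of (A6).
\end{itemize}

\emph{Step 5: condition \textup{(A8)}.} If $\varepsilon\mu_0$ is not $\tO(W)$, then
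$Y'=0$, $\bar P'=0$, and $H'$ is a positive scalar. We take the parameters
$(H',0,0,0)$.

Otherwise, the scale of $\xi'$ is $\kappa M$. We have $\bar P'=0$, $Y'=Y_m$, and
$H'=Y_{m+1}+\bar\mu$, where $\bar\mu$ is the residue of $\kappa\varepsilon\mu_0/M$.
Take $\iota'$ as in Step 2, and
\[\eta_2'=w_{3-m},\qquad\eta_1'=\eta_2'+w_{2-m},\qquad
\eta_0'=\eta_1'+w_{1-m}+\iota'+\bar\mu.\]
Then
\[g_1'=g_m,\qquad g_2'=g_m+g_{m+1},\qquad g_3'=g_m+g_{m+1}+g_{m+2}-\iota'.\]
By \eqref{N3} and \eqref{N5}, all the requirements of (A8) hold, provided that
$\eta_0'\geq0$.

By \eqref{N2}, we have $\bar\mu\geq-o(w_1)$. So $\eta_0'$ can be negative only if
$\bar\mu<0$ and $m+1\not\equiv1,2,3$. In that case, $\bar\mu=o(g_m/C)$. We then omit
$\bar\mu$ from $\eta_0'$ and include it in the remainder. This changes $g_3'$ by
$o(g_1')$, and (A8) holds.
\end{proof}

\section{Faithfulness}

In this last section, we follow a vector of $\overline\Lambda$ along a normal form.

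\begin{definition}
A \emph{vertex of type $t_j$} is a vector $\rho^jd_0(x)$, where $x\neq0$ is good. A
\emph{vertex of type $r_j$} is a vector $\rho^{j-1}\bc(x)$, where $sx\neq0$ is good and
$x=O(u\ct{sx}/C)$. To each proper simple, we attach a subset of $\overline\Lambda$:
\begin{itemize}
\item $Z(t_j)$ consists of the vectors $\rho^j\xi$ with $\xi$ admissible;
\item $Z(r_j)$ consists of the vectors
$\rho^i\bigl(\hat\xi+\varepsilon\bw(\pi y)\bigr)$ with $\xi$ admissible,
$i\equiv j\bmod2$, and $\varepsilon\in\{1,u^2,u^4,\dots\}$;
\item $Z(\bar a)$ consists of the vertices of type $a^+$.
\end{itemize}
\end{definition}

These sets are nonempty, stable under positive scalars, and permuted by $\rho$. They do
not contain $0$; for $Z(r_j)$, this follows from Proposition \ref{PN}. By
\eqref{gain}, $\bc(x)$ is a vertex whenever $x\neq0$ is good.

\begin{lemma}\label{step}
If $(x',x)$ is a normal pair of proper simples, then $x'Z(x)\subset Z(x')$.
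\end{lemma}

\begin{proof}
We first compute the action of the simples of length $2$. We have
$\bar t_{1-2l}=t_{2-2l}r_0$. So Lemma \ref{w} gives
\begin{equation}\label{tbar}
\bar t_{1-2l}\,\xi=\tau^{1-l}d_1(F(l))=\rho^{4-2l}d_0(F(l))\qquad(\xi\in E).
\end{equation}
We have $\bar r_0=\tau\mathsf E_0\sigma_1$. So, for $\zeta\in\overline\Lambda$,
\begin{equation}\label{rbar}
\bar r_0\,\zeta=\bc(\eta-Uy),\qquad\text{where }\sigma_1\zeta=(y,\eta,\theta).
\end{equation}
Up to conjugation by a power of $\rho$, there are three cases.

\emph{Case 1: $x=t_0$.} Here $S(x)=\{t_1,t_2,r_1\}$. The possible values of $x'$ are
\[t_{2-2m}\ (m\neq0),\qquad t_{1-2k}\ (k\neq0),\qquad r_0,\qquad
\bar t_{1-2l}\ (l\neq0,1).\]
On $E$, the first two act as $\rho^{2-2m}\mathsf E_m$ and $\rho^{1-2k}\mathsf O_k$, so
Propositions \ref{PE} and \ref{PO} apply. For $r_0$, use Lemma \ref{w}. For the last
one, use \eqref{tbar} and \eqref{nonzero}.

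\emph{Case 2: $x=r_0$.} Here $x'$ is $r_0$, $r_1$, $\bar r_1$, or $t_j$ with $j$ odd.
Let $\zeta\in Z(r_0)$. By Lemma \ref{w}, $r_0$ fixes $\zeta$, and
\[\sigma_2\rho(\hat\xi+\varepsilon\bw)=\kappa(\hat\xi+u^2\varepsilon\bw).\]
This settles $r_0$ and $r_1$. For $j$ odd, $\sigma_1\rho^{-j}\zeta$ has the form
$\mathsf N_{m,\varepsilon}\xi$. By Proposition \ref{PN}, it is admissible with
$A'\neq0$. This settles $t_j$. With \eqref{rbar} and (A4), it also settles
$\bar r_1=\rho\bar r_0\rho^{-1}$.

\emph{Case 3: $x$ has length $2$.} Let $\zeta$ be a vertex of type $c$, where
$c\notin\At(x')$. By Example \ref{start}, we have $\zeta\in Z(t_j)$ whenever
$c\in S(t_j)$. The intersection of these sets $S(t_j)$ is $\{c\}$. So, if $x'$ is an
atom, we are reduced to Case 1.

If $x'=\bar t_j$, we may assume that $j=1-2l$ and $c\in\{t_1,t_2,r_1\}$. We have
$l\neq1$ if $c=t_1$, and $l\neq0$ if $c=t_2$. By Example \ref{start}, $F(l)$ is good and
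nonzero. Now apply \eqref{tbar}.

If $x'=\bar r_j$, we may assume that $j=0$ and $c\in\{t_1,r_0,r_1\}$. Then $\zeta$ is
$d_0(z)'$, $\bv(sz)$, or $\bc(z)$. By \eqref{rbar}, its image is $\bc(z)$,
$\kappa\bc(sz)$, or $\bc(z)$, respectively. This is a vertex of type $r_1$.
\end{proof}

The following statement contains Theorem \ref{Main}.

\begin{theorem}
Let $e\geq4$ and let $g=\Delta^kx_m\cdots x_1$ be as in Proposition \ref{NF}. Then $2k$
is the largest integer $N$ such that $g\Lambda\subset q^N\Lambda$. Moreover, the
representation of $B(e,e,3)$ on $V$ is faithful.
\end{theorem}

\begin{proof}
Put $x=x_m\cdots x_1$. We claim that $x$ is nonzero on $\overline\Lambda$. This is clear
if $m=0$. Otherwise, choose an atom $a$ with $a^+\notin\At(x_1)$. The pair
$(x_1,\bar a)$ is normal. By Lemma \ref{step}, we have $xZ(\bar a)\subset Z(x_m)$, which
proves the claim. Since $\Delta=uq^2\rho^3$ and $\rho\Lambda=\Lambda$, the first
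assertion follows.

Suppose that $g$ acts trivially on $V$. Then $k=0$, so $x$ acts as the identity on
$\overline\Lambda$. By Lemma \ref{lattice}, every atom has a nonzero kernel in
$\overline\Lambda$. Hence $m=0$ and $g=1$.
\end{proof}

\begin{remark}
Sections 2, 3, and 4 are also valid for $e=3$. In that case the parameter $C$ does not
occur, and the estimates of Section 5 do not apply. We do not know whether the method
extends to $B(e,e,n)$ with $n\geq4$.
\end{remark}

\end{document}
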